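\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp estimates for the method of particular solutions]
{Sharp Eigenvalue Inclusions and the Exact Rate of Convergence for the
Method of Particular Solutions on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strohmaier and Uski compute Laplace eigenvalues of a closed hyperbolic surface
by minimizing the jumps of piecewise solutions built from finitely many Fourier
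modes on hyperbolic cylinders. We show that, for a suitable norm on the jumps,
the singular values of this problem are comparable to the distances from the
trial parameter $\lambda$ to the nearby eigenvalues, up to a truncation error.
This holds uniformly in $\lambda$ and with multiplicities. In particular the
factor $1+\lambda$ in their inclusion theorem is replaced by an explicit
constant. We also determine the exact exponential rate of the truncation error.
It is the minimum of a Green's function on the ideal boundary of the cylinders,
and it always exceeds the known rate. On arbitrary closed manifolds we obtain the
optimal powers of $\lambda$ in the inclusion theorem with Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold, let $\Delta\geq0$ be its Laplace
operator, and let $\lambda_0\le\lambda_1\le\dots$ be the eigenvalues, repeated
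according to multiplicity. For $\lambda\ge0$ we write
$d_1(\lambda)\le d_2(\lambda)\le\dots$ for the numbers $|\lambda_i-\lambda|$ in
increasing order, and we put
$$
 k=\sqrt{\lambda+7/4}.
$$
The shift by $7/4$ only serves to simplify some formulae.

In the method of particular solutions one cuts $M$ along a union $\Gamma$ of
hypersurfaces and looks for solutions of $(\Delta-\lambda)\phi=0$ on
$M\setminus\Gamma$ whose Cauchy data have small jumps. Strohmaier and Uski
\cite[Theorem 2.1]{SU} proved that if $\phi$ is normalized in $L^2$ and solves
the equation up to an error $\eta$, then
\begin{equation}\label{old}
 d_1(\lambda)\le\frac{(1+\lambda)\epsilon+\eta}{1-\epsilon},
\end{equation}
where $\epsilon<1$ is a constant times the $H^{-1/2}\oplus H^{-3/2}$ norm of the
jumps. On a hyperbolic surface they use Fourier modes of order at most $N$ on
hyperbolic cylinders. For these they also bound the smallest singular value of
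the jumps from above, by a $\lambda$-dependent multiple of $d_1(\lambda)$ plus a
term that decays exponentially in $N$ \cite[Theorems 4.2 and 4.4]{SU}. The first
estimate certifies eigenvalues and the second excludes them.

The two estimates drift apart as $\lambda$ grows, and the second leaves the true
speed of convergence open. The purpose of this article is to settle both points,
without changing the trial functions.

\subsection{Organization of the article and results}

Section \ref{mps} treats general manifolds. Theorem \ref{general} replaces the
factor $1+\lambda$ in \eqref{old} by $(1+\lambda)^{3/4}$ for the jump of $\phi$
and by $(1+\lambda)^{7/8}$ for the jump of its normal derivative. If the jumps
are measured in $L^2$, the exponents are $1/2$ and $1/8$. None of these can be
lowered.

In section \ref{surfaces} we recall how a hyperbolic surface is cut into subsets
of cylinders, and we attach to such a decomposition a number $\gamma>0$, defined
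by Green's functions in \eqref{gamma}.

Section \ref{genus} contains the main results. We measure the jumps in the
weighted $L^2$ norm \eqref{F} and denote by $\sigma_j(\lambda,N)$ the resulting
singular values on the trial space of \cite{SU}. For every closed oriented
hyperbolic surface and every such decomposition the following holds.
\begin{enumerate}
\item For all $\lambda$, $N$ and $j$,
$$
 \min(d_j(\lambda),k)\le 24\sqrt\mu\;\sigma_j(\lambda,N),
$$
where $\mu$ is the largest number of lifted cuts that meet a disc of radius one
in the hyperbolic plane (Theorems \ref{explicit} and \ref{twosided}).
\item For every $\gamma'<\gamma$ there are $c,C>0$, independent of $\lambda$, $N$
and $j$, such that
$$
 \sigma_j(\lambda,N)\le C\,d_j(\lambda)+e^{Ck-\gamma'N}
$$
whenever $N\ge Ck$ and either $j=1$ or $d_j(\lambda)\le ck$
(Theorem \ref{twosided}).
\item The rate $\gamma$ is exact. At every positive eigenvalue,
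$$
 \lim_{N\to\infty}\sigma_1(\lambda,N)^{1/N}=e^{-\gamma}
$$
(Theorem \ref{rate}). It is strictly larger than the rate proved in \cite{SU}.
\end{enumerate}
As a consequence, the spectrum in $[0,\Lambda]$ can be located to accuracy
$\epsilon$ by $O(\Lambda\log\epsilon^{-1})$ singular value computations with
$N=O(\sqrt\Lambda+\log\epsilon^{-1})$. The appendices contain the estimates on
the basis functions, the upper half plane and the cylinder.

\subsection{Discussion}

The method goes back to Fox, Henrici and Moler \cite{FHM}; see also \cite{BT}.
For smooth Euclidean domains, two-sided bounds of optimal order in $\lambda$ were
proved by Barnett and Hassell \cite{BH} for the Dirichlet problem and by Barnett,
Hassell and Tacy \cite{BHT} for the Neumann problem. There the minimum is taken
over all solutions of the equation, whereas (2) concerns the finite dimensional
space used in computations. For closed manifolds we know of no improvement of
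\eqref{old}, which is also the form given in the survey \cite{St}.

The use of spectral cluster bounds and of a weight at glancing frequencies comes
from \cite{BH,BHT}. Our weight has the exponent $1/4$ that Galkowski \cite{Ga}
identified as critical for totally geodesic hypersurfaces. The uniformity in (2)
rests on the theorem of Dyatlov and Jin \cite{DJ}, which Galkowski and Zelditch
\cite{GZ} used to bound Cauchy data from below.

Betcke \cite{Be} obtained convergence rates for planar domain decompositions from
complex approximation theory. Nahon and Oudet \cite{NO} analysed the
approximation of harmonic functions on surfaces of higher genus. Transmutation
operators are a known source of complete systems of solutions, see \cite{CKT}. We
combine these ideas for the upper bound. The lower bound in (3) has to hold for
every large $N$ and every eigenfunction in the eigenspace, so the classical
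inverse approximation theorem is not enough. We deduce it from the minimality of
the horocycle flow.

The results have three limitations. The constant in (1) is explicit, but the one
in (2) is not; see Remark \ref{effective}. We cannot remove the weight from
Theorem \ref{explicit}. By the last part of the proof of Theorem \ref{general},
doing so would give a uniform $L^2$ bound for geodesic restrictions of
eigenfunctions, which to our knowledge is open. Finally, we do not analyse
quadrature or rounding errors.

Throughout, $\|\cdot\|$ is the $L^2$ norm. The constants $c,C>0$ may change from
line to line.

\section{The method of particular solutions on manifolds}\label{mps}

Let $\Gamma$ be a finite union of compact co-oriented smooth hypersurfaces
$\Gamma_\alpha$, possibly with boundary, which meet only at boundary points. As
in \cite[Section 2]{SU}, a piecewise smooth function $\phi$ is one that is smooth
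on $M\setminus\Gamma$ up to the boundary from each side. Let $D\phi$ and
$D_n\phi$ be the jumps of $\phi$ and $\partial_n\phi$, and let
$\chi_\phi=(\Delta-\lambda)\phi$ on $M\setminus\Gamma$. By Green's formula,
$$
 (\Delta-\lambda)\phi=\chi_\phi+h_\phi,\qquad
 h_\phi(v)=\int_\Gamma(D\phi\,\partial_nv-D_n\phi\,v),
$$
in the sense of distributions. On $H^2(M)$ and its dual we use the norms
\begin{gather*}
 \|v\|_\lambda^2=\|(\Delta-\lambda)v\|^2+k^2\|v\|^2,\\
 \|h\|_*=\sup_{v\neq0}\frac{|h(v)|}{\|v\|_\lambda}
 =\|(\Delta-\lambda-\I k)^{-1}h\|.
\end{gather*}
The next lemma is the argument of \cite{SU}, with the resolvent taken at
$\lambda+\I k$ instead of $-1$.

\begin{lemma}\label{abstract}
Suppose that $k\|h_\phi\|_*\le\tau\|\phi\|$ and $\|\chi_\phi\|\le\eta\|\phi\|$
on a $j$-dimensional space of piecewise smooth functions, with $\tau<k$. Then
\begin{equation}\label{incl}
 d_j(\lambda)\le\frac{\tau+\eta}{1-\tau/k}.
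\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=(\Delta-\lambda-\I k)^{-1}h_\phi$. Then
$(\Delta-\lambda)(\phi-\psi)=\chi_\phi-\I k\psi$ has norm at most
$(\tau+\eta)\|\phi\|$, while $\|\phi-\psi\|\ge(1-\tau/k)\|\phi\|$. The functions
$\phi-\psi$ thus form a $j$-dimensional subspace of $H^2(M)$. Apply the min-max
principle to $(\Delta-\lambda)^2$.
\end{proof}

Let $H^{-s}(\Gamma)$ denote the dual of $\bigoplus_\alpha H^s(\Gamma_\alpha)$.

\begin{theorem}\label{general}
For $0\le s\le\frac12$ and $0\le t\le\frac32$ there is $C$ such that
$$
 k\|h_\phi\|_*\le C\big(k^{1+s}\|D\phi\|_{H^{-s}(\Gamma)}
 +k^{\frac14+t}\|D_n\phi\|_{H^{-t}(\Gamma)}\big)
$$
for all $\lambda\geq 0$. Hence \eqref{incl} holds if, on a $j$-dimensional space,
the right hand side is at most $\tau\|\phi\|$ with $\tau<k$, and
$\|\chi_\phi\|\le\eta\|\phi\|$. In general this inclusion fails if either power
of $k$ is lowered.
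\end{theorem}

\begin{proof}
We have to show that
\begin{equation}\label{tr}
 \|\partial_nv\|_{H^s(\Gamma)}\le Ck^s\|v\|_\lambda,\qquad
 \|v\|_{H^t(\Gamma)}\le Ck^{t-3/4}\|v\|_\lambda .
\end{equation}
Split $v=v'+v''$ according to $\lambda_i\le4k^2$ and $\lambda_i>4k^2$. We have
$\|v''\|_{H^r(M)}\le Ck^{r-2}\|v\|_\lambda$ for $0\le r\le2$, so the Sobolev
trace theorem gives \eqref{tr} for $v''$.

Write $v'=\sum_mv_m$, where $v_m$ is the part with $m-1\le\sqrt{\lambda_i}<m$.
The restriction theorems of \cite{BGT} and \cite{Ta} state that
$$
 \|v_m\|_{L^2(\Gamma)}\le Cm^{1/4}\|v_m\|,\qquad
 \|\partial_nv_m\|_{L^2(\Gamma)}\le Cm\|v_m\|.
$$
Since $\sum k^2(1+|m-k|)^2\|v_m\|^2\le C\|v\|_\lambda^2$, the Cauchy--Schwarz
inequality gives $\sum\|v_m\|\le Ck^{-1}\|v\|_\lambda$. This proves \eqref{tr}
for $s=t=0$ and all $v$.

If $X$ is a differential operator of order $r$, then $[\Delta,X]$ has order
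$r+1$, and so $\|Xv'\|_\lambda\le Ck^r\|v\|_\lambda$. Apply the case $s=t=0$ to
$Xv'$, with $X$ tangential and commuting with $\partial_n$ in Fermi coordinates
near $\Gamma_\alpha$. This gives \eqref{tr} for $v'$ and integers $s,t\geq 0$.
Interpolation gives the remaining values.

For the last claim let $\phi_i$ be a normalized eigenfunction, let $f$ be smooth
and supported away from the boundaries of the $\Gamma_\alpha$, and put
$\phi=(\Delta-\lambda)^{-1}(f\delta_\Gamma)$. This is a piecewise smooth solution
with $D\phi=0$, $D_n\phi=-f$ and
$\|\phi\|\ge|\int_\Gamma f\overline{\phi_i}|/|\lambda-\lambda_i|$. Letting
$\lambda\to\lambda_i$, we see that the coefficient of $\|D_n\phi\|_{H^{-t}}$ must
be at least $|\int_\Gamma f\overline{\phi_i}|/\|f\|_{H^{-t}}$. For highest weight
spherical harmonics and the equator of $S^2$, the supremum over $f$ is
$\|\phi_i\|_{H^t(\Gamma)}\asymp k^{1/4+t}$. The same argument with
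$f\delta'_\Gamma$ applies to $e^{\I m(x+y)}$ on a flat torus with
$\Gamma=\{y=0\}$, where $\|\partial_n\phi_i\|_{H^s(\Gamma)}\asymp k^{1+s}$.
\end{proof}

\section{Hyperbolic surfaces and cylinders}\label{surfaces}

From now on $M$ is a closed connected oriented hyperbolic surface. The hyperbolic
cylinder is $Z_\ell=(-\frac\pi2,\frac\pi2)\times\R/\ell\Z$ with metric
$(d\varphi^2+dt^2)/\cos^2\varphi$. Its core geodesic is $\{\varphi=0\}$, and we
put $Z_\ell^a=\{|\varphi|<a\}$.

In \cite[Section 4.3]{SU} the surface is cut into pieces $M_i$. Each is a pair of
pants, or two pairs of pants glued along a geodesic, cut open so that it becomes
a convex subset of a cylinder $Z_{\ell_i}$ containing the core. We use only two
properties of this construction. First, the map $M_i\to M$ extends to a locally
isometric covering $Z_{\ell_i}\to M$. Second,
$$
 M_i=\{-b_i^-(t)\le\varphi\le b_i^+(t)\},
$$
where $b_i^\pm<\pi/2$ are continuous functions with piecewise geodesic graphs,
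$b_i^+$ is positive, and $b_i^-$ is positive or identically zero.

For a continuous function $b$ on $\R/\ell\Z$ consider the region
$\{\varphi>b(t)\}$ in the \emph{infinite flat} cylinder $\R\times\R/\ell\Z$. Let
$g_b$ be the harmonic function on this region which vanishes on the boundary and
for which $g_b-2\pi\varphi/\ell$ is bounded. Extend it by zero. We define
\begin{equation}\label{gamma}
 \gamma=\min_{i,\pm}\ \min_t\ g_{b_i^\pm}(\pi/2,t).
\end{equation}
The rate in \cite[Theorem 4.2]{SU} is
$$
 \gamma_0=\min_{i,\pm}\frac{2\pi}{\ell_i}\Big(\frac\pi2-\max b_i^\pm\Big).
$$
Both minima are attained at positive functions $b$. These are not constant, since
their graphs are piecewise geodesic. The strong maximum principle then gives
$g_b>2\pi(\varphi-\max b)/\ell$ for $\varphi>\max b$. Hence $\gamma>\gamma_0$ for
every decomposition.

In the coordinate $\zeta=e^{2\pi(\varphi+\I t)/\ell}$, the function $g=g_b$ is the
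Green's function of the exterior of the star-shaped compact set
$\{\varphi\le b(t)\}$, in which we include $\zeta=0$. It has no critical points
in the exterior, and by the maximum principle it is nondecreasing in $\varphi$.
We need two classical facts \cite{Wa,Gai}. A polynomial $p$ in $\zeta$ of degree
at most $N$ satisfies the Bernstein--Walsh inequality
\begin{equation}\label{BW}
 |p|\le e^{N(g-\beta)_+}\max_{\{g\le\beta\}}|p|,\qquad\beta\ge0 .
\end{equation}
If $0<\beta'<\beta$ and $f$ is holomorphic on $\{g<\beta\}$, then the partial sum
$\Pi_Nf$ of its Faber series is a polynomial of degree at most $N$, linear in
$f$, and
\begin{equation}\label{Faber}
 |f-\Pi_Nf|\le C_{\beta,\beta'}\,e^{N(g-\beta')}\sup_{\{g<\beta\}}|f|
 \qquad\text{on }\{g\le\beta'\}.
\end{equation}

\section{The method of particular solutions on a hyperbolic surface}\label{genus}

\subsection{An explicit error estimate}

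In this subsection $\Gamma$ may be any finite union of geodesic segments
$\Gamma_\alpha$ meeting only at their ends. A function on $\Gamma_\alpha$ is
regarded as a function of arc length and extended by zero to $\R$. With the
unitary Fourier transform, put
$$
 w(\xi)=\left(\frac{(k^2-\xi^2)^2+4\xi^2}{(k^2+\xi^2)^2}\right)^{1/4},\qquad
 \|f\|_\pm^2=\int_\R w^{\pm1}|\hat f|^2\,d\xi .
$$
We measure the jumps by
\begin{equation}\label{F}
 F_\lambda(\phi)^2=\sum_\alpha\Big(k^2\|D\phi|_{\Gamma_\alpha}\|_+^2
 +\|D_n\phi|_{\Gamma_\alpha}\|_-^2\Big).
\end{equation}
Since $k^{-1/2}\le w\le1$, we have
\begin{equation}\label{FL2}
 F_\lambda(\phi)^2\le k^2\|D\phi\|_{L^2(\Gamma)}^2
 +k^{1/2}\|D_n\phi\|_{L^2(\Gamma)}^2 .
\end{equation}
Let $\mu$ be the largest number of lifts of the segments that meet an open disc
of radius one in the upper half plane $\Hh$.

\begin{theorem}\label{explicit}
For all $\lambda\ge0$ we have $k\|h_\phi\|_*\le12\sqrt\mu\,F_\lambda(\phi)$.
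Consequently, if $12\sqrt\mu\,F_\lambda(\phi)\le\tau\|\phi\|$ and
$\|\chi_\phi\|\le\eta\|\phi\|$ on a $j$-dimensional space, with $\tau<k$, then at
least $j$ eigenvalues lie within $(\tau+\eta)/(1-\tau/k)$ of $\lambda$.
\end{theorem}

\begin{proof}
Let $r$ be the distance in $\Hh$ to one lift of $\Gamma_\alpha$, and put
$\vartheta_\alpha=(1-r^2)_+^2$. This function is $C^{1,1}$, and on the segment it
equals one and has zero gradient. Almost everywhere
$0\le-\Delta r\le\coth r\le1+1/r$. It follows that
$2|\nabla\vartheta_\alpha|\le3.1$ and $|\Delta\vartheta_\alpha|\le9$.

Lift $v\in H^2(M)$ to $\Hh$ and apply Lemma \ref{trace} to each
$\vartheta_\alpha v$. With $z=\lambda-2\I\sqrt{k^2-1}$ we get
\begin{align*}
 k|h_\phi(v)|&\le F_\lambda(\phi)
 \Big(\sum_\alpha\|(\Delta-z)(\vartheta_\alpha v)\|^2_{L^2(\Hh)}\Big)^{1/2}\\
 &\le\sqrt\mu\,F_\lambda(\phi)\big(\|(\Delta-z)v\|+3.1\|\nabla v\|+9\|v\|\big),
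\end{align*}
where the last norms are on $M$. Now $\|(\Delta-z)v\|\le2\|v\|_\lambda$ and
$\|v\|\le\frac2{\sqrt7}\|v\|_\lambda$. Also $\|\nabla v\|\le\|v\|_\lambda$,
because $\lambda_i\le(\lambda_i-\lambda)^2+k^2$. Since $5.1+18/\sqrt7<12$, the
first claim follows. The second is Lemma \ref{abstract}.
\end{proof}

\subsection{Approximation by the basis functions}

Let $V_N^{(\lambda)}(Z_\ell)$ be the space of solutions of $(\Delta-\lambda)u=0$
of the form $\sum_{|n|\le N}u_n(\varphi)e^{\I\xi_nt}$, where $\xi_n=2\pi n/\ell$.
It has dimension $4N+2$. We first relate its elements to polynomials in $\zeta$.

Fix a piece $M_i$, drop the index from $\ell_i$ and $b_i^\pm$, and let
$a\in(\frac\pi4,\frac\pi2)$ be larger than $\max b^\pm$. For $n\ge0$ let $S_n$
solve
$$
 S_n''=\Big(\xi_n^2-\frac\lambda{\cos^2\varphi}\Big)S_n,\qquad
 S_n(-a)=0,\quad S_n'(-a)=\xi_n .
$$
To a power series in $\zeta$, written as
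$f(\varphi+\I t)=\sum_{n\ge0}c_ne^{\xi_n(\varphi+a+\I t)}$, we associate the
solution
$$
 \V f(\varphi,t)=2\Re\sum_{n\ge0}c_nS_n(\varphi)e^{\I\xi_nt}.
$$
The map $\V$ sends polynomials of degree $N$ into $V_N^{(\lambda)}(Z_\ell)$. By
Lemma \ref{transmutation},
\begin{equation}\label{V}
\begin{gathered}
 \V f(\varphi,t)=v(\varphi,t)+\int_{-a}^\varphi K(\varphi,\psi)v(\psi,t)\,d\psi,\\
 v(\psi,t)=\Re f(\psi+\I t)-\Re f(-2a-\psi+\I t).
\end{gathered}
\end{equation}
This formula is local in $t$, which lets us use the actual shape of $M_i$.

Let $u$ be a real solution near $\{|\varphi|\le a\}$, and choose $n_0$ with
$\xi_{n_0}\ge2k/\cos a$. For $n\ge n_0$ the Fourier coefficients of $u$ are
$$
 u_n(\varphi)=c_n^+S_n(\varphi)+c_n^-S_n(-\varphi),\qquad
 c_n^\pm=u_n(\pm a)/S_n(a).
$$
By \eqref{sturm},
\begin{equation}\label{cn}
 |c_n^\pm|\le e^{Ck-2a\xi_n}\sup_{|\varphi|=a}|u| .
\end{equation}
Let $f^\pm$ be the power series with coefficients $c_n^\pm$, $n\ge n_0$, and let
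$u^0$ be the sum of the modes with $|n|<n_0$. Then
\begin{equation}\label{split}
 u(\varphi,t)=u^0(\varphi,t)+\V f^+(\varphi,t)+\V f^-(-\varphi,t).
\end{equation}

\begin{theorem}\label{approx}
Let $0<\gamma'<\gamma$. There are $a'<\pi/2$ and $C$, with
$M_i\subset Z^{a'}_{\ell}$, such that the following holds for all $\lambda\ge0$
and $N\ge Ck$. To each solution $u\in L^2(Z_\ell^{a'})$ of $(\Delta-\lambda)u=0$
one can assign $u^{(N)}\in V_N^{(\lambda)}(Z_\ell)$, linearly in $u$, with
$$
 \|u-u^{(N)}\|_{C^1(M_i)}\le e^{Ck-\gamma'N}\|u\|_{L^2(Z_\ell^{a'})}.
$$
\end{theorem}

\begin{proof}
Put $a=\pi/2-2\delta$ and $a'=\pi/2-\delta$. For small $\delta>0$ the Green's
functions of $b^\pm+\delta$ exceed some $\beta>\gamma'$ on the circle
$\varphi=a-\delta$. It suffices to treat real $u$ of norm one. Elliptic estimates
give $|u|\le Ck^2$ for $|\varphi|\le a$.

Take $n_0$ minimal, so that $n_0\le Ck\le N$. By \eqref{cn} we have
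$|f^\pm|\le e^{Ck}$ for $\varphi\le a-\delta$. By \eqref{Faber}, the Faber sums
for the sets $\{\varphi\le b^\pm+\delta\}$ approximate $f^\pm$ on these sets with
error $e^{Ck-\gamma'N}$. Define $u^{(N)}$ by substituting them for $f^\pm$ in
\eqref{split}. Since $|K|\le e^{Ck}$, formula \eqref{V} gives
$|u-u^{(N)}|\le e^{Ck-\gamma'N}$ for $-b^--\delta\le\varphi\le b^++\delta$. This
is a fixed neighbourhood of $M_i$, so elliptic estimates give the $C^1$ bound.
\end{proof}

\subsection{Main estimates for the algorithm}

The trial space of \cite{SU} consists of the functions on $M$ whose restriction
to each $M_i$ lies in $V_N^{(\lambda)}(Z_{\ell_i})$. We define
$$
 \sigma_j(\lambda,N)=\inf_{\dim U=j}\ \max_{0\ne\phi\in U}
 \frac{F_\lambda(\phi)}{\|\phi\|},
$$
where $U$ runs over subspaces of the trial space. These are the generalized
singular values of a pair of matrices, and they are continuous in $\lambda$.

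The core geodesic of a cylinder is trapped, and this causes a loss when one
solves $(\Delta-\lambda)W=G$ there. We avoid the loss by using quasimodes whose
error $G$ is supported away from all cores.

\begin{lemma}\label{quasi}
Let $O\subset M$ be open and nonempty. There are $c,C>0$ such that, if
$\lambda\geq 0$ is not an eigenvalue and $d_j=d_j(\lambda)\le ck$, there is a
$j$-dimensional space of functions $\psi\in H^2(M)$ for which
$(\Delta-\lambda)\psi$ vanishes outside $O$ and
$\|(\Delta-\lambda)\psi\|\le Cd_j\|\psi\|$.
\end{lemma}

\begin{proof}
Let $E(D)$ be the span of the eigenfunctions with $|\lambda_i-\lambda|\le D$. We
first find a $j$-dimensional space $E\subset E(Cd_j)$ on which
$\|v\|\le C\|v\|_{L^2(O)}$.

For bounded $\lambda$, the space $E(d_j)$ lies in a fixed finite dimensional
space of real analytic functions, so any subspace will do. For large $\lambda$,
\cite[Theorem 2]{DJ} gives
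$$
 \|v\|\le C\|v\|_{L^2(O)}+C\,\frac{\log k}k\,\|(\Delta-\lambda)v\|,
 \qquad v\in H^2(M).
$$
Hence there are $c_0,C_0$ such that $\|v\|\le C_0\|v\|_{L^2(O)}$ on
$E(c_0k/\log k)$ and for every eigenfunction. This settles the case
$d_j\le c_0k/\log k$.

Otherwise we use Weyl's law with logarithmic remainder \cite{Ber}:
\begin{equation}\label{weyl}
 \dim E(D)=\frac{\mathrm{Vol}(M)}{2\pi}D+O\Big(\frac k{\log k}\Big),
 \qquad0\le D\le k .
\end{equation}
It yields a constant $B$ such that $\dim E(Bd_j)\ge2C_0^2j$ whenever $Bd_j\le k$.
The form $\|v\|^2_{L^2(O)}$ on $E(Bd_j)$ has eigenvalues in $[0,1]$. Computing
its trace in a basis of eigenfunctions shows that their mean is at least
$C_0^{-2}$. So a proportion at least $1/(2C_0^2)$ of them are at least
$1/(2C_0^2)$, and this provides $E$.

For $v\in E$ put $G=\mathbf 1_Ov$ and $\psi=(\Delta-\lambda)^{-1}G$. The map
$v\mapsto\psi$ is injective, and
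$$
 \|G\|^2=\langle G,v\rangle=\langle\psi,(\Delta-\lambda)v\rangle
 \le Cd_j\|\psi\|\,\|G\| .
$$
\end{proof}

\begin{theorem}\label{twosided}
Let $0<\gamma'<\gamma$. There are $c,C>0$ such that
$$
 \frac{\min(d_j(\lambda),k)}{24\sqrt\mu}\le\sigma_j(\lambda,N)
 \le C\,d_j(\lambda)+e^{Ck-\gamma'N}
$$
for all $\lambda\ge0$, all $N\ge Ck$, and all $j$ with $j=1$ or
$d_j(\lambda)\le ck$. The first inequality holds for all $N$ and $j$.
\end{theorem}

\begin{proof}
Put $\tau=12\sqrt\mu\,\sigma_j$. Either $k\le2\tau$, or $d_j\le2\tau$ by Theorem
\ref{explicit}. This is the first inequality.

Now let $d_j\le ck$. By continuity we may assume that $\lambda$ is not an
eigenvalue. Choose a disc $O\subset M$ whose closure misses all core geodesics.
Take $\psi$ in the space of Lemma \ref{quasi}, with $\|\psi\|=1$, and lift $\psi$
and $G=(\Delta-\lambda)\psi$ to the cylinders $Z_{\ell_i}^{a'}$ of Theorem
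\ref{approx}. Lifting increases $L^2$ norms by a bounded factor, and the lift of
$G$ vanishes in a fixed neighbourhood of the core. Lemma \ref{solve} gives $W_i$,
linear in $\psi$, with
$$
 (\Delta-\lambda)W_i=G,\qquad k\|W_i\|\le C\|G\|\le Cd_j .
$$
Then $u_i=\psi-W_i$ is an exact solution on $Z_{\ell_i}^{a'}$ of bounded norm.
Let $u$ be the function on $M$ that equals $u_i$ on $M_i$.

Since $\psi\in H^2(M)$, the jumps of $u$ are differences of Cauchy data of the
$W_i$. On compact subsets of $Z_{\ell_i}^{a'}$ we have $W_i\in H^2$, and
integration by parts gives $\|\nabla W_i\|\le Cd_j$. Lift $W_i$ to $\Hh$ and
multiply it by a fixed cutoff that equals one near a given boundary segment.
Lemmata \ref{trace} and \ref{cutoff} then show that
$$
 F_\lambda(u)\le Cd_j,\qquad\text{while}\qquad\|u-\psi\|\le Cd_j/k .
$$

Replace each $u_i$ by $u_i^{(N)}$. By Theorem \ref{approx} and \eqref{FL2}, the
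resulting trial function $\phi$ satisfies
$F_\lambda(\phi)\le Cd_j+e^{Ck-\gamma'N}$. If $c$ is small and $N/k$ is large,
then $\|\phi-\psi\|\le\frac12$. The map $\psi\mapsto\phi$ is linear, so the
second inequality follows.

By \eqref{weyl}, the condition $d_1\le ck$ can fail only for bounded $\lambda$.
In that case $\sigma_1(\lambda,N)\le\sigma_1(\lambda,0)\le C\le C'd_1$.
\end{proof}

\begin{remark}\label{effective}
One can bypass Lemma \ref{quasi}, and with it the constant of \cite{DJ}. Take
$\psi\in E(d_j)$ and use the second bound in Lemma \ref{solve}. The same proof
then gives $\sigma_j\le Ck^{1/2}d_j+e^{Ck-\gamma'N}$ for $d_j\le ck^{1/2}$.
\end{remark}

\begin{theorem}\label{rate}
Let $\gamma'>\gamma$ and let $I\subset(0,\infty)$ be compact. Then
$\sigma_1(\lambda,N)\ge e^{-\gamma'N}$ for all $\lambda\in I$ and all
sufficiently large $N$. In particular, if $\lambda>0$ is an eigenvalue of
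multiplicity $m$, then
$$
 \lim_{N\to\infty}\sigma_j(\lambda,N)^{1/N}=e^{-\gamma},\qquad1\le j\le m .
$$
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem \ref{twosided}. Suppose the
first fails. Then for infinitely many $N$ there are $\nu_N\in I$ and a normalized
trial function $u_N$ with parameter $\nu_N$ such that
$$
 F_{\nu_N}(u_N)\le\varepsilon_N:=e^{-\gamma'N}.
$$
Since $w$ is even, we may take $u_N$ real. We pass to subsequences freely, and
all constants below are independent of $N$.

By Theorem \ref{explicit} there is an eigenvalue $\lambda>0$ with
$\nu_N=\lambda+O(\varepsilon_N)$. Let $\phi_N$ be the projection of $u_N$ onto
its eigenspace. The same theorem gives
$$
 \|(\Delta-\nu_N-\I k)^{-1}(\Delta-\nu_N)u_N\|=O(\varepsilon_N),
$$
and hence $\|u_N-\phi_N\|=O(\varepsilon_N)$. We may assume that $\phi_N$
converges to a normalized real eigenfunction.

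After a reflection of the cylinder if necessary, the minimum in \eqref{gamma} is
attained at $b=b_i^+$. Choose $0<\delta<\min b$ so small that $g=g_{b-\delta}$
satisfies
$$
 \beta:=\min_tg(\pi/2,t)<\gamma',
$$
and put $\theta=\gamma'/\beta>1$. Translate $t$ so that this minimum is attained
at $t=0$.

\medskip\noindent
\emph{Step 1: reduction to polynomial approximation.}
Decompose the lift of $\phi_N$ as in \eqref{split}, with a large fixed $n_0$, and
write $f_N$ for its series $f^+$. The lifts are uniformly bounded. Evaluate their
Fourier coefficients at any fixed $\varphi\in(a,\pi/2)$ and use \eqref{cn} for
$c_n^-$. By \eqref{sturm} we get $|c_n^+|\le C_\varphi e^{-\xi_n(\varphi+a)}$.
So the $f_N$ are holomorphic on $\{\varphi<\pi/2\}$, and uniformly bounded on
$\{\varphi\le\pi/2-s\}$ for each $s>0$. We claim that there are polynomials $p_N$
of degree at most $N$ with
\begin{equation}\label{poly}
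 |f_N-p_N|\le C\varepsilon_N\qquad\text{on }\{\varphi\le b(t)-\delta\}.
\end{equation}

Let $\phi_N'$ be the solution on $Z_\ell^a$ with parameter $\nu_N$ which has the
same series $f^\pm$ as $\phi_N$, and whose modes with $|n|<n_0$ have the same
Cauchy data at $\varphi=0$. The bound on $\partial_\lambda K$ in Lemma
\ref{transmutation} gives $\phi_N'-\phi_N=O(\varepsilon_N)$ on $M_i$. By elliptic
estimates, $r=\phi_N'-u_N$ is $O(\varepsilon_N)$ on compact subsets of the
interior of $M_i$. Its series $f^+$ has the form $f_N-p_N$.

Fix $0<\varphi_1<\varphi_2<\varphi_3<\min b-\delta$. The coefficients $c_n^\pm$
of $r$ satisfy
$$
 c_n^+S_n(\varphi_l)+c_n^-S_n(-\varphi_l)=O(\varepsilon_N),\qquad l=1,3 .
$$
If $n_0$ is large, \eqref{sturm} shows that the determinant of this system is
comparable in modulus to $e^{\xi_n(2a+\varphi_3-\varphi_1)}$. Therefore
$$
 |c_n^+|\le C\varepsilon_Ne^{-\xi_n(a+\varphi_3)},\qquad
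 |c_n^-|\le C\varepsilon_Ne^{-\xi_n(a-\varphi_1)} .
$$
Thus $f_N-p_N=O(\varepsilon_N)$ for $\varphi\le\varphi_2$, and the last term of
\eqref{split} for $r$ is $O(\varepsilon_N)$ for $\varphi_2\le\varphi\le a$. The
finitely many modes of $r^0$ are $O(\varepsilon_N)$ on $[\varphi_1,\varphi_3]$,
hence on $[-a,a]$. It follows that
$$
 \V(f_N-p_N)=O(\varepsilon_N)\qquad\text{for }-a\le\varphi\le b(t)-\delta/2 .
$$
Apply Gronwall's inequality to \eqref{V} for each $t$. Since
$-2a-\psi\le\varphi_2$, we obtain $\Re(f_N-p_N)=O(\varepsilon_N)$ on
$\{\varphi\le b-\delta/2\}$. The function $f_N-p_N$ is holomorphic and vanishes
at $\zeta=0$, so \eqref{poly} follows.

\medskip\noindent
\emph{Step 2: a gap in the frequencies of $f_N$ near $t=0$.}
Let $s,\epsilon>0$ be small. By \eqref{Faber} and \eqref{poly},
$p_N-\Pi_Nf_N=O(e^{-N(\beta-\epsilon)})$ on $\{g=0\}$. By \eqref{BW} and
\eqref{Faber}, $p_N$ is then uniformly bounded on $\{g\le\beta-\epsilon\}$. We
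deduce that
\begin{align}
 |p_N|&\le Ce^{N(g-\beta+\epsilon)_+}&&\text{everywhere},\label{p}\\
 |f_N-p_N|&\le Ce^{N\theta(g-\beta+\epsilon)}&&\text{for }\varphi\le\pi/2-s .
 \label{r}
\end{align}
Indeed, \eqref{p} follows from \eqref{BW}. Where $g\le\beta-\epsilon$,
\eqref{r} follows from \eqref{poly} and the maximum principle for
$\log|f_N-p_N|-N\theta g$. Elsewhere it follows from \eqref{p} and the
boundedness of $f_N$.

Regard $g$ as a function of $\varphi+\I t$. At $\pi/2$ its $t$-derivative
vanishes, so its $\varphi$-derivative $\beta_1$ is positive. By monotonicity,
Taylor's formula and periodicity there is $B>0$ with
$$
 g(\psi+x)\le\beta+\beta_1\Re x+B|x|^2
 \qquad(\psi\le\pi/2,\ |\Re x|\le1).
$$
Put $A=\theta B+1$, and fix an open interval $J$ whose closure lies in
$(\beta_1,\theta\beta_1)$. For $\omega\in J$ define
$$
 \mathcal I(h)=\int_\R h(t)\,e^{-\I N\omega t-NAt^2}\,dt .
$$
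With $x=\I t$ the kernel is $e^{N(-\omega x+Ax^2)}$. Let $\psi<\pi/2$. In
$\mathcal I(f_N(\psi+\I\,\cdot))$ move the contour to $\Re x=s$ for $p_N$, and to
$\Re x=-s$ for $f_N-p_N$. By \eqref{p} and \eqref{r} the two integrands are at
most
\begin{gather*}
 C\exp N\big(-(\omega-\beta_1)s+2As^2+\epsilon-t^2\big),\\
 C\exp N\big(-(\theta\beta_1-\omega)s+2As^2+\theta\epsilon-t^2\big).
\end{gather*}
Choose first $s$ and then $\epsilon$ small. Then there is $c>0$ with
\begin{equation}\label{gap}
 \mathcal I(f_N(\psi+\I\,\cdot))=O(e^{-cN})
\end{equation}
uniformly for $\psi<\pi/2$ and $\omega\in J$.

\medskip\noindent
\emph{Step 3: the same gap for $\phi_N$.}
Let $\varphi_N=\pi/2-Y/N$, where $Y$ is a large constant. For
$\varphi=\pm\varphi_N$ and large $N$, Lemma \ref{transmutation} gives
$|K|\le e^{CN/Y}$ with $C$ independent of $Y$. Insert \eqref{V} into
\eqref{split} at $\varphi=\varphi_N$. Apart from the terms covered by
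\eqref{gap}, the following functions of $t$ occur, with
$-a\le\psi\le\varphi_N$:
$$
 \overline{f_N(\psi+\I t)},\quad\Re f_N(-2a-\psi+\I t),\quad
 \phi_N^0(\varphi_N,t),\quad\V f^-(-\varphi_N,t).
$$
Each is periodic, extends holomorphically to $-s\le\Im t\le0$, and is
$O(e^{CN/Y})$ on the line $\Im t=-s$. For the first, the extension to that line
is $\overline{f_N(\psi-s+\I\Re t)}$. For the second and third this is clear. For
the last, \eqref{cn} and Lemma \ref{transmutation} bound the Fourier coefficients
by $Ce^{CN/Y}e^{-(3a-\pi/2)\xi_n}$, and $3a-\pi/2>\pi/4$.

On that line the kernel of $\mathcal I$ has modulus
$e^{-N(\omega s-As^2+At^2)}$. Moving the contour and using \eqref{gap}, we find
$\mathcal I(\phi_N(\varphi_N,\cdot))=O(e^{CN/Y-cN})$ with $c$ independent of $Y$.
Fix $Y>C/c$. Then the functions
$$
 x\mapsto\phi_N(\varphi_N,x/N)\,e^{-Ax^2/N},\qquad x\in\R,
$$
are uniformly bounded, and their Fourier transforms tend to zero uniformly on
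$J$.

\medskip\noindent
\emph{Step 4: passage to a horocycle.}
The map $(\varphi,t)\mapsto N(e^{t+\I(\pi/2-\varphi)}-1)$ is an isometry from the
universal cover of the cylinder onto $\Hh$. It sends $(\varphi_N,x/N)$ to
$x+\I Y+o(1)$, locally uniformly in $x$. These maps define locally isometric
coverings $\Hh\to M$, and a subsequence converges because $M$ is compact. Let
$\Phi$ be the pull-back of $\lim\phi_N$ under the limit. It is a nonzero real
eigenfunction, invariant under a cocompact lattice $\Pi$. By Step 3, the
distributional Fourier transform of $\Phi(\cdot+\I Y)$ vanishes on $J$.

Let $\varrho$ be a Schwartz function with $\hat\varrho$ supported in $J$. The
function
$$
 T\mapsto\int_\R\Phi(T(\I Y-x))\,\varrho(x)\,dx
$$
is continuous on $\Pi\backslash\mathrm{PSL}(2,\R)$ and vanishes when $T$ is a
real translation. By Hedlund's theorem \cite{He} every orbit of the horocycle
flow on a compact quotient is dense, so this function vanishes identically.
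Taking $T(z)=yz+x_0$ shows that, for every $y>0$, the Fourier transform of
$\Phi(\cdot+\I yY)$ vanishes on $J/y$.

Now let $\hat\varrho$ be supported in a small neighbourhood of an arbitrary
positive number. The horizontal convolution $\Phi*\varrho$ solves the eigenvalue
equation and vanishes on a horizontal strip. By analyticity it vanishes on $\Hh$.
Since $\Phi$ is real, its Fourier transform on each horizontal line is therefore
supported at the origin. Being bounded, $\Phi$ is constant on each such line.
These lines are dense in $M$, so $\Phi$ is constant. This contradicts
$\lambda>0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{rate} uses only the smallness of $\|h_{u_N}\|_*$, and
Theorem \ref{approx} approximates eigenfunctions in $C^1$. The rate at an
eigenvalue is therefore also $\gamma$ if $F_\lambda$ is replaced by the Sobolev
norms or the $L^2$ norms of the jumps used in \cite{SU}.
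\end{remark}

\subsection{Description of the search for eigenvalues}

The two-sided estimate allows the step size to be read off from the singular
value.

\begin{corollary}
For $\Lambda\ge1$ and small $\epsilon>0$, the spectrum in $[0,\Lambda]$ can be
located within $O(\epsilon)$ by $O(\Lambda\log\epsilon^{-1})$ evaluations of
$\sigma_1(\cdot,N)$, with $N=O(\sqrt\Lambda+\log\epsilon^{-1})$.
\end{corollary}

\begin{proof}
Take $C$ from Theorem \ref{twosided}, and choose $N$ so that the theorem applies
on $[0,\Lambda+1]$ with exponential term at most $\epsilon$. Start at
$\lambda=0$. Record $\lambda$ if $\sigma_1\le2\epsilon$, and in any case advance
by $\min(1,\max(\sigma_1,\epsilon)/(4C))$.

At a point that is not recorded, $d_1\ge\sigma_1/(2C)$, so the step passes no
eigenvalue. At a recorded point, $d_1\le48\sqrt\mu\,\epsilon$ and the step is
$O(\epsilon)$. Every step is at least a constant times $\epsilon+\min(d_1,1)$,
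which is a Lipschitz function of $\lambda$. By Weyl's law the number of steps is
at most a constant times
$$
 \int_0^{\Lambda+1}\frac{d\lambda}{\epsilon+\min(d_1(\lambda),1)}
 =O(\Lambda\log\epsilon^{-1}).
$$
\end{proof}

\appendix

\section{Estimates on the basis functions}

\begin{lemma}\label{transmutation}
Let $|\varphi|<\pi/2$ and $m=k/\cos(\max(a,|\varphi|))$. There is a continuous
real kernel $K$, independent of $n$, such that
$$
 S_n(\varphi)=\sinh\xi_n(\varphi+a)
 +\int_{-a}^\varphi K(\varphi,\psi)\sinh\xi_n(\psi+a)\,d\psi
$$
and $|K|+|\partial_\lambda K|\le e^{Cm}$ with an absolute constant $C$. If
$\xi_n\ge m$, then
\begin{equation}\label{sturm}
 \sinh\big((\xi_n-m)|\varphi+a|\big)\le|S_n(\varphi)|
 \le\sinh\big(\xi_n|\varphi+a|\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\varphi+a$ and $q(x)=-\lambda/\cos^2(x-a)$. We use the classical
transmutation operator \cite[Section 1.2]{Ma}. If
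$$
 H(u,v)=\frac12\int_0^uq+\int_0^u\!\!\int_0^vq(u'+v')H(u',v')\,dv'\,du',
$$
then $y\mapsto y(x)+\int_{-x}^xH(\frac{x+r}2,\frac{x-r}2)y(r)\,dr$ takes
solutions of $y''=\xi^2y$ to solutions of $y''=(\xi^2+q)y$ with the same Cauchy
data at zero. For odd $y$ this is the stated formula.

Between $0$ and $x$ we have $|q|\le m^2$, even if $\lambda$ is moved within a
complex disc of radius one. Successive approximation gives
$$
 |H|\le\frac{m^2|u|}2\sum_{l\ge0}\frac{(m^2|uv|)^l}{(l!)^2}\le e^{Cm}.
$$
Cauchy's estimate bounds the derivative in $\lambda$. Finally, \eqref{sturm} is
Sturm's comparison theorem, since $(\xi_n-m)^2\le\xi_n^2+q\le\xi_n^2$.
\end{proof}

\section{Trace estimates on the upper half plane}

Put $\kappa=\sqrt{k^2-1}$ and $z=\lambda-2\I\kappa$. Note that $2\kappa\ge k$.

\begin{lemma}\label{trace}
For a complete geodesic $\Sigma\subset\Hh$ and compactly supported
$v\in H^2(\Hh)$,
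$$
 k^2\|v|_\Sigma\|_+^2+\|\partial_nv|_\Sigma\|_-^2
 \le\|(\Delta-z)v\|_{L^2(\Hh)}^2 .
$$
\end{lemma}

\begin{proof}
In Fermi coordinates $(\rho,t)$, the Fourier transform in $t$ turns $\Delta$ into
$$
 L=-\frac1{\cosh\rho}\partial_\rho\cosh\rho\,\partial_\rho
 +\frac{\xi^2}{\cosh^2\rho}
 \qquad\text{on }L^2(\cosh\rho\,d\rho).
$$
Let $\psi$ be the solution of $L\psi=z\psi$ that is square integrable on
$(0,\infty)$ and has $\psi(0)=1$. Put $Q=-\psi'(0)$. Integration by parts gives
$$
 \int_0^\infty((L-z)y)\,\psi\cosh\rho\,d\rho=y'(0)+Qy(0).
$$
The choice $y=\overline\psi$ shows that $\|\psi\|^2=\Im Q/(2\kappa)$. Apply the
Cauchy--Schwarz inequality on both half lines and add the results:
\begin{equation}\label{weylfn}
 |y'(0)|^2+|Q|^2|y(0)|^2\le\frac{\Im Q}{4\kappa}\|(L-z)y\|^2 .
\end{equation}
We will show that
\begin{equation}\label{Q}
 |Q|\ge kw/2,\qquad\Im Q\le2kw .
\end{equation}
Then \eqref{weylfn} gives $w^{-1}|y'(0)|^2+k^2w|y(0)|^2\le\|(L-z)y\|^2$, and
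integration in $\xi$ proves the lemma.

We have $z=s(1-s)$ with $s=\frac32+\I\kappa$. The even and odd solutions are the
hypergeometric functions listed in \cite[Section 4.2]{SU}. The connection formula
at infinity gives
$$
 Q=2\prod_\pm\frac{\Gamma(p_\pm+\frac34)}{\Gamma(p_\pm+\frac14)},\qquad
 p_\pm=\frac{1+\I\kappa\pm\I\xi}2 .
$$
By Malmst\'en's formula for $\log\Gamma$,
$$
 \frac{\Gamma(p+\frac34)}{\Gamma(p+\frac14)}=\sqrt p\,e^{R(p)},\qquad
 R(p)=\int_0^\infty e^{-px}\,\frac{1-\operatorname{sech}(x/4)}{2x}\,dx .
$$
The last fraction vanishes at $x=0$ and its derivative has modulus at most
$1/64$. So $|R(p)|\le1/(32|p|)\le1/16$ for $\Re p=\frac12$. Hence $Q=\omega e^R$,
where $R=R(p_+)+R(p_-)$, $\Re\omega>0$ and
$$
 \omega^2=(1+\I\kappa)^2+\xi^2,\qquad|\omega|=w\sqrt{k^2+\xi^2},\qquad
 |R|\le\tfrac18 .
$$
This gives the first bound in \eqref{Q}. It gives the second for $\xi^2\le2k^2$,
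because $e^{1/8}\sqrt3<2$.

For $\xi^2\ge2k^2$ we have $|\arg\omega|\le2\kappa/\xi^2\le\sqrt2/|\xi|$. Also
$|p_\pm|\ge|\xi|/7$, so $|R|\le7/(16|\xi|)$. Therefore
$$
 \Im Q\le|Q|\,|\arg Q|\le e^{1/8}\sqrt{3/2}\,\big(\sqrt2+\tfrac7{16}\big)w
 <\sqrt7\,w\le2kw .
$$
\end{proof}

The next proof is the argument of Helson and Szeg\H o \cite{HS}.

\begin{lemma}\label{cutoff}
Multiplication by the indicator function of an interval has norm at most $2$ with
respect to $\|\cdot\|_+$ and $\|\cdot\|_-$.
\end{lemma}

\begin{proof}
The function
$$
 H(\xi)=\frac{\sqrt{1+\I\kappa-\I\xi}\,\sqrt{1-\I\kappa-\I\xi}}{k-\I\xi}
$$
and its reciprocal are bounded and holomorphic for $\Im\xi>0$. On the real line
$|H|=w$, and
$$
 H^2=\frac{k^2-\xi^2-2\I\xi}{k^2-\xi^2-2\I k\xi}
$$
has positive real part. Since $H(0)=1$, we get $\Re H^{\pm1}\ge w^{\pm1}/\sqrt2$.

Let $I$ be a half line. By the Paley--Wiener theorem, one of the Fourier
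multipliers $H^{\pm1}$ and $\overline H{}^{\pm1}$ preserves support in $I$. Call
it $T$. For $f_1=\mathbf 1_If$,
$$
 2^{-1/2}\|f_1\|_\pm^2\le\Re\langle Tf_1,f_1\rangle
 =\Re\langle Tf_1,f\rangle\le\|f_1\|_\pm\|f\|_\pm .
$$
An interval is the intersection of two half lines.
\end{proof}

\section{Solvability on hyperbolic cylinders}

\begin{lemma}\label{solve}
Let $0<a<\pi/2$. For $\lambda\ge0$ and $G\in L^2(Z_\ell^a)$ there is a solution
$W$ of $(\Delta-\lambda)W=G$ on $Z_\ell^a$, linear in $G$, with
$$
 k\|W\|\le C_a\min\big(\|G/\varphi\|,\ k^{1/2}\|G\|\big).
$$
\end{lemma}

\begin{proof}
We may use the flat measure $d\varphi\,dt$. The equation reads
$PW=-G/\cos^2\varphi$, where $P=\partial_\varphi^2+\partial_t^2+q$ and
$q=\lambda/\cos^2\varphi$. For $v\in C_0^\infty(Z_\ell^a)$, integration by parts
gives the Morawetz identity
$$
 -\Re\langle Pv,2\varphi\,\partial_\varphi v+v\rangle
 =2\|\partial_\varphi v\|^2+\int\varphi\,q'|v|^2 .
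$$
We have $\varphi q'\ge2\lambda\varphi^2$ and $\|v\|\le\|\partial_\varphi v\|$.
Hence $\|\partial_\varphi v\|+k\|\varphi v\|\le C\|Pv\|$. Since
$\|v\|^2\le2\|\varphi v\|\,\|\partial_\varphi v\|$, we also get
$k^{1/2}\|v\|\le C\|Pv\|$.

The functional $Pv\mapsto\langle v,-G/\cos^2\varphi\rangle$ is therefore well
defined, and $k$ times its norm satisfies the stated bound. Let $W$ be its Riesz
representative in the closure of $P(C_0^\infty(Z_\ell^a))$.
\end{proof}

\end{document}
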